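# Atkin–Swinnerton-Dyer congruence relations in a tower of noncongruence subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma_n\subset\Gamma^1(5)$ correspond to the cyclic cover of degree $n$ ramified at the two cusps of width 5. Li, Long and Yang proved that $S_3(\Gamma_3)$ has a basis satisfying the Atkin–Swinnerton-Dyer congruences with two newforms. We treat every $n$. At a prime $p\nmid n$, the existence of three-term congruences in $S_3(\Gamma_n)$ is decided by the Apéry numbers indexed by the base $p$ digits of the fractions $j/n$, apart from finitely many fractions for each $p$. We also show that, in all weights together and up to scalars, exactly three noncongruence cusp forms in the tower satisfy the congruences with a newform.

## 1. Introduction

The coefficients $b_m$ of a newform $g$ of weight $k$ and character $\nu$ obey Hecke's recursion $b_{pm}-b_pb_m+\nu(p)p^{k-1}b_{m/p}=0$. Atkin and Swinnerton-Dyer [ASD] discovered that the coefficients $a(m)$ of a cusp form for a noncongruence subgroup may obey a $p$-adic approximation to it:
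$$\operatorname{ord}_p\big(a(pm)-\alpha\,a(m)+\zeta p^{k-1}a(m/p)\big)\ge (k-1)(1+\operatorname{ord}_pm)\qquad(m\ge1).\tag{1.1}$$

**Definition.** An *ASD basis at $p$* of a space of cusp forms is a basis over $\overline{\mathbb Q}_p$ each of whose members satisfies (1.1). Here $\zeta$ must be a root of unity, and $\alpha$ an algebraic integer whose conjugates have absolute value at most $2p^{(k-1)/2}$.

A form $h$ with algebraic coefficients satisfies the *ASD relation with a newform $g$* of the same weight if (1.1) holds with $\alpha=b_p$ and $\zeta=\nu(p)$, at all places above almost all primes $p$.

Li, Long and Yang [LLY, Conjecture 1.1] conjectured that ASD bases exist at almost all primes when the modular curve is defined over $\mathbb Q$. Scholl [Sc1] had proved this for one-dimensional spaces. Kibelbek [Ki] and Kazalicki–Scholl [KS] later found counterexamples with complex multiplication.

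The main example of [LLY] belongs to the following tower. Put
$$q=e^{2\pi i\tau/5},\qquad t=q\prod_{m\ge1}(1-q^m)^{5\left(\frac m5\right)},\qquad A(m)=\sum_{i=0}^m\binom mi^2\binom{m+i}i .$$
The $A(m)$ are the Apéry numbers $1,3,19,147,1251,11253,104959,1004307,9793891,\dots$. Put also
$$P=1-11t-t^2,\qquad E=\sum_{m\ge0}A(m)t^m,\qquad f_s=PE^3t^s .$$
Let $\Gamma_n\subset\Gamma^1(5)$ be the stabilizer of $u=t^{1/n}$. It is a noncongruence subgroup unless $n=1$ or $5$. The forms $f_{j/n}$ with $0<j<n$ are a basis of $S_3(\Gamma_n)$. We index Fourier coefficients by the powers of $q^{1/n}$.

**Theorem 1.1** ([LLY, Theorem 1.2 and §8]). *The forms $f_\pm=f_{1/3}\pm if_{2/3}$ satisfy the ASD relation with two distinct newforms $g_\pm$ of weight 3 and level 27. Scholl's representation for $S_3(\Gamma_3)$ is the sum of the representations of $g_+$ and $g_-$. The form $f_{1/2}$ satisfies the ASD relation with $\eta(4\tau)^6$.*

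ASD bases depending on $p$ were found for $n=4$ by Atkin, Li and Long [ALL], and for $n=6$ by Long [Lo]. For general $n$, Long proved weaker congruences, in which the step $p$ is replaced by $p^r$ with $r$ the order of $p$ modulo $n$. Li, Liu and Long [LLL] proved potential automorphy of the weight 3 representations for all $n$.

Our aim is to determine how far the congruences of Theorem 1.1 extend in the tower. We do this first one prime at a time.

Fix $p$. The map $s\mapsto ps\bmod1$ permutes the fractions in $(0,1)$ with denominator prime to $p$, and it shifts their periodic base $p$ expansions. For an orbit $O$, let $S(O)$ be the span of the $f_s$ with $s\in O$. Congruence (1.1) passes to the components of a form in the spaces $S(O)$. Hence, for $p\nmid n$, the space $S_3(\Gamma_n)$ has an ASD basis at $p$ exactly when each $S(O)$ inside it has one. Call a digit $\kappa\in\{0,\dots,p-1\}$ *critical* if $p\mid A(\kappa)$.

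**Theorem 1.2.** *Let $p$ be any prime, $O$ an orbit and $s\in O$.*

1. *If $s$ has no critical digit, or if $O\subset\{s,1-s\}$, then $S(O)$ has an ASD basis at $p$.*
2. *Suppose that $s$ has a critical digit, and has noncritical digits in both an even and an odd position. Then no nonzero form in $S(O)$ satisfies (1.1), for any $\alpha\in\overline{\mathbb Q}_p$ and any $p$-adic unit $\zeta$.*
3. *For each $p$, the conclusion of (2) holds for all but finitely many of the orbits that have a critical digit.*

Thus, with finitely many exceptions for each $p$, the space $S(O)$ has an ASD basis if and only if no digit is critical. For $p=3$ this says that $O$ lies in the Cantor set. Exceptions do occur, for instance the orbits of $1/2$ and $1/5$ when $p=3$.

**Corollary 1.3.**

1. *Let $p\nmid n$. If $p$ divides no Apéry number, as for $p=2,5,13,17$, then $S_3(\Gamma_n)$ has an ASD basis at $p$. If $p$ divides an Apéry number, as every $p\equiv3\pmod4$ does, then there is no such basis once $n>p^3$.*
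2. *Let $n\notin\{8,10,12,24\}$. Then $S_3(\Gamma_n)$ has an ASD basis at every prime $p\nmid n$ if and only if $n\le6$.*

Our second theorem is a converse to Theorem 1.1, valid for all levels and all weights.

**Theorem 1.4.** *Let $n\ge1$ and $k\ge3$. Suppose that $h\in S_k(\Gamma_n)$ satisfies the ASD relation with a newform $g$, and that $h$ is not a form for the congruence subgroup $\Gamma_5$. Then $k=3$ and, up to scaling $h$, the pair $(h,g)$ is*
$$(f_{1/2},\ \eta(4\tau)^6),\qquad(f_+,g_+)\qquad\text{or}\qquad(f_-,g_-).$$

Two questions are left open. We do not settle the four values of $n$ excluded in Corollary 1.3. We also do not decide whether a fixed $S_3(\Gamma_n)$ with $n\ge7$ lacks an ASD basis at *infinitely many* primes, so the conjecture of [LLY] for that single space remains undecided.

Sections 2 and 3 describe the surfaces and their $p$-adic cohomology. In §4 we compute the $l$-adic representations modulo 5 and locally at primes dividing $n$. Kummer characters of the golden ratio appear in both computations. In §5 they obstruct a comparison with a newform, which proves Theorem 1.4. Theorem 1.2 is proved in §6, where part (3) comes from interpolating Frobenius in $s$ and evaluating at negative integers. Corollary 1.3 is deduced in §7.

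Several ideas are borrowed. Stienstra and Beukers [SB] linked Apéry numbers to these congruences. That ordinarity yields three-term congruences is due to Scholl [Sc1, Remark 5.8], and Lemma 6.1 is a variant of a theorem of Katz [Ka2]. The symmetry used for $O=\{s,1-s\}$ comes from [LLY], and for $p>n$ the case $O=\{s\}$ is in [Lo]. The interpolation is an instance of Dwork's Boyarsky principle [Dw]. The use of vanishing cycles at colliding cusps follows Scholl [Sc3].

## 2. The elliptic surfaces and the cusp forms

Put $\theta=q\,d/dq$, $\partial=t\,d/dt$ and $\varepsilon=(1+\sqrt5)/2$. We recall some classical facts about $\Gamma^1(5)$; see [SB], [Beu].

The function $t$ is a Hauptmodul. Its values at the cusps are $0$, $\infty$, and the roots $t_1=\varepsilon^{-5}$, $t_2=-\varepsilon^5$ of $P$. The universal elliptic curve is
$$\mathcal C:\ y^2+(1+t)xy+ty=x^3+tx^2,$$
on which $(0,0)$ has order 5. Its discriminant is $t^5P$, and
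$$j=(z^2+10z+5)^3/z,\qquad z=P/t.\tag{2.1}$$
Over $\mathbb Z((q))$ it is the Tate curve with parameter $q^5$, and its invariant differential is $\pm E$ times the canonical one. The series $E$ is a form of weight 1 whose only zero is a simple one at $t=\infty$. Moreover $\theta t=tPE^2$.

Apéry's recurrence
$$(m+1)^2A(m+1)=(11m^2+11m+3)A(m)+m^2A(m-1)\tag{2.2}$$
says that $LE=0$, where $L=\partial P\partial-3t-t^2$. Direct computation gives
$$\theta^2(y/E)=PE^3\,Ly,\qquad Lt^{-m-1}=(m+1)^2t^{-m-1}-(11m^2+11m+3)t^{-m}-m^2t^{1-m}.\tag{2.3}$$
For $0\le\kappa<p$ we have
$$A(pm+\kappa)\equiv A(m)A(\kappa),\qquad A(p-1-\kappa)\equiv(-1)^\kappa A(\kappa)\pmod p.\tag{2.4}$$
The first congruence is the Lucas property [MS]. The second follows from $A(p-1)\equiv1$ and the symmetry $m\mapsto-1-m$ of (2.2). By the first, the Hasse invariant $E^{1-p}$ of $\mathcal C$ is the reduction of $H=\sum_{\kappa<p}A(\kappa)t^\kappa$.

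Counting orders at the cusps gives
$$S_k(\Gamma_n)=S_k(\Gamma^1(5))\oplus\bigoplus_{0<j<n}S_k(j/n),\qquad S_k(s)=\langle PE^kt^{s+i}:0\le i\le k-3\rangle,$$
and $S_3(\Gamma^1(5))=0$. The function $t^{1/5}$ is the Rogers–Ramanujan continued fraction in $q$. Hence a rescaling of $\tau$ identifies $S_k(\Gamma_5)$ with $S_k(\Gamma_0(25)\cap\Gamma_1(5))$.

Let $\mathcal E_n$ be the minimal regular model of the pullback of $\mathcal C$ to the $u$-line. Near $u=0,\infty$ it is a Tate curve with $5n$ sides. Its other singular fibres have type $I_1$, or type $II$ in characteristic 5. Therefore $\mathcal E_n$ is smooth and projective over $\mathbb Z[1/n]$. The $f_{j/n}$ give a basis of its regular 2-forms.

The group $\mu_n$ acts on $\mathcal E_n$ through $u$. Doubling the point of order 5 induces $t\mapsto-1/t$. This lifts to an automorphism $J$ of $\mathcal E_n$ covering $u\mapsto\xi/u$, where $\xi^n=-1$. We take $\xi=-1$ if $n$ is odd. Then $J^2=\pm1$ on the fibres, and the Galois conjugates of $J$ differ from $J$ by elements of $\mu_n$.

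## 3. The $p$-adic spaces attached to $S_k(\Gamma_n)$

We extend scalars from $\mathbb Q_p$ whenever convenient. Let $Y$ be the curve $tPH\ne0$ over $\mathbb F_p$, and let $\mathcal R$ be the ring of overconvergent functions on its tube. For $s\in\mathbb Z_p$ put $M_k(s)=E^kt^s\mathcal R$, where $t^s$ is treated formally. Expansion around $t=0$ identifies its elements with series $\sum_{x\in s+\mathbb Z}c(x)q^x$ having bounded coefficients.

Define the digit $\kappa=\kappa(s)$ and the element $s'\in\mathbb Z_p$ by
$$ps'=s+\kappa .$$
If $s$ is a fraction in $(0,1)$, then so is $s'$, and $\kappa$ is the first digit of $s'$.

The canonical subgroup gives an overconvergent lift of Frobenius $F:t(q)\mapsto t(q^p)$ [Ka1]. Pullback and normalized trace along $F$ are the operators
$$V:M_k(s')\to M_k(s),\quad q^x\mapsto q^{px};\qquad U:M_k(s)\to M_k(s'),\quad\sum c(x)q^x\mapsto\sum c(px)q^x .$$

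Now let $s=j/n$ with $0<j<n$ and $p\nmid n$. We use three standard results.

* The space $H_k(s)=M_k(s)/\theta^{k-1}M_{2-k}(s)$ is the first rigid cohomology of $Y$ with coefficients in $\operatorname{Sym}^{k-2}H^1(\mathcal C)$ twisted by $t^s$. It is finite-dimensional. Frobenius acts on these spaces as $\phi=p^{k-1}V$, and $U=V^{-1}$ on them. See [Co], and [KS] for the algebraic counterpart.
* The operator $U$ is nuclear on $\bigoplus_{s\in O}M_k(s)$ [Mo]. So for $\gamma\ne0$, the operator $U-\gamma$ is bijective there if it is injective.
* If $s'=s$, the trace formula [EL] reads
$$\det(1-XU\mid H_k(s))=L\big(Y,\ \operatorname{Sym}^{k-2}H^1(\mathcal C)\otimes[\,\cdot\,]^{-\kappa},\ X\big),\tag{3.1}$$
where $[\,\cdot\,]$ is the Teichmüller character.

Modulo $p$, the operator $U$ acts on $f\,dq/q$ as the Cartier operator, which does not depend on the coordinate. Since $f_s\,dq/q=Et^s\,dt/t$, the Lucas property gives the congruence of $q$-series
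$$Uf_s\equiv A(\kappa)f_{s'}\pmod p.\tag{3.2}$$

Restriction to the part of $\mathcal E_n$ over $Y$, with the zero section removed, maps one $\mu_n$-eigenspace of $H^2_{\rm dR}(\mathcal E_n/\mathbb Z_p)$ to $H_3(s)$. Let $\Lambda_s$ be its image, and put $D_s=\Lambda_s\otimes\overline{\mathbb Q}_p$.

**Proposition 3.1.**

1. *The space $D_s$ has dimension 2 and contains $f_s$, and $UD_s=D_{s'}$. Cup product pairs $D_s$ perfectly with $D_{1-s}$, and $\langle Ux,Uy\rangle=p^2\langle x,y\rangle$. The eigenvalues of $U$ on $\bigoplus D_s$ are algebraic integers whose conjugates have absolute value $p$.*
2. *Put $T=U$ if $s'=s$, and $T=JU$ if $s'=1-s\ne s$. Then, up to roots of unity, $\det T=p^2$ and $T^2=U^2$ on $D_s$.*
3. *Let $p\ne2,5$. Then $f_s\notin p\Lambda_s$ and $Vf_{s'}\in\Lambda_s$. The operator $U$ maps $\Lambda_s$ into $\Lambda_{s'}$ with determinant of valuation 2, and $Uf_s\equiv A(\kappa)f_{s'}\pmod{p\Lambda_{s'}}$.*

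*Proof.* (1) Each nontrivial eigenspace of $H^2$ has rank 2, by the Leray spectral sequence and the Euler characteristic formula. The kernel of restriction is spanned by the classes of the removed curves, and these classes are $\mu_n$-invariant. The remaining statements are Poincaré duality and the theorem of Katz–Messing [KM].

(2) The automorphism $J$ is defined over an unramified extension of $\mathbb Z_p$. It interchanges $D_s$ and $D_{1-s}$. Its Frobenius conjugate differs from it by an element of $\mu_n$, so $J$ and $U$ commute up to a root of unity on each eigenspace. This gives the claim on $T^2$. It also shows that $T$ multiplies the nondegenerate form $\langle x,Jy\rangle$ on $D_s$ by $p^2$ times a root of unity, which gives the claim on $\det T$.

(3) The special fibre has $H^1(\mathcal O)=0$. It also has $H^0(\Omega^1)=0$, because the base is $\mathbb P^1$ and the Kodaira–Spencer map is nonzero, $j$ having a simple pole. Hence the Hodge cohomology over $\mathbb Z_p$ is free and the Hodge spectral sequence degenerates. In particular $f_s\notin p\Lambda_s$.

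Since $p>2$, Mazur's theorem [Ma] gives $\phi f_{s'}\in p^2\Lambda_s$. So $\phi:\Lambda_{s'}\to\Lambda_s$ has determinant of valuation at least 2. By duality the valuations for $s$ and $1-s$ add up to 4, so both equal 2.

Finally, $U=p^2\phi^{-1}$ is the adjoint of $\phi$, so it is integral. Modulo $p$ it acts on $H^0(\Omega^2)$ as the adjoint of Frobenius on $H^2(\mathcal O)$. This adjoint is the Cartier operator, which is given by (3.2). ∎

We write $\mathcal B$ for the space of series $\sum_{x\in\frac1n\mathbb Z}c(x)q^x$ with bounded coefficients. A nonzero multiple of $h$ satisfies (1.1) exactly when
$$(U-\alpha+\zeta p^{k-1}V)h\in\theta^{k-1}\mathcal B.\tag{3.3}$$

## 4. The $l$-adic representations attached to $S_k(\Gamma_n)$

Let $d>1$ and $w=k-2$. Put $K=\mathbb Q(\mu_d)$ and $K'=K(\mu_5)$. A faithful character $\chi$ of $\mu_d$ defines a Kummer sheaf $\mathcal L_\chi$ on $\mathbb G_m$ over $K$. Let $\mathcal F$ be the sheaf of first cohomology groups of $\mathcal C$, and let $\iota$ be the inclusion of the complement of the cusps. Put
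$$W_\chi=H^1\big(\mathbb P^1_{\overline{\mathbb Q}},\ \iota_*(\operatorname{Sym}^w\mathcal F\otimes\mathcal L_\chi)\big).$$
This eigenspace of Scholl's representation is a representation of $G_K$ of dimension $2w$. As $l$ varies it forms a compatible system, pure of weight $k-1$ at primes not dividing $5d$. Conjugation by $G_{\mathbb Q}$ permutes the $W_\chi$ transitively.

For large $l$ we use Faltings' comparison theorem [Fa]. It shows that $W_\chi$ is crystalline above $l$. Its Hodge–Tate weights at every embedding are $0$ and $k-1$, each with multiplicity $\dim S_k(s)=w$. Together with the trace formula, it also shows that crystalline Frobenius at a prime of degree one has the characteristic polynomial prescribed by the compatible system. The corresponding facts for the representation $\rho_g$ of a newform are in [Sc2].

For $i=1,2$ let $\psi_i$ be the character of $G_{K'}$ on the stalk of $\mathcal L_\chi$ at $t_i$. It is a Kummer character of $t_i^{1/d}$. Since $t_1t_2=-1$, we have $\psi_2=\psi_1^{-1}$ on $G_{\mathbb Q^{\rm ab}}$.

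**Proposition 4.1.** *For every prime $\mathfrak p\nmid5d$ of $K'$,*
$$\det(1-X\operatorname{Frob}_{\mathfrak p}\mid W_\chi)\equiv\prod_{i=1,2}\big(1-\psi_i(\operatorname{Frob}_{\mathfrak p})X\big)^w\pmod{5\mathbb Z[\mu_d]}.$$

*Proof.* The left side is an Euler product over the closed points of $\mathbb G_m$ modulo $\mathfrak p$. Each residue field contains $\mu_5$, and each fibre has a smooth rational point of order 5. So Frobenius has characteristic polynomial $(X-1)^2$ modulo 5 on the smooth fibres, and the two nodal fibres are split.

The Euler factor at a point is therefore congruent to the $(w+1)$-st power of the Euler factor of $\mathcal L_\chi$. At $t_1$ and $t_2$ it is the first power instead. Since $L(\mathbb G_m,\mathcal L_\chi,X)=1$, the formula follows. ∎

**Proposition 4.2.** *Let $\ell\mid d$ be a prime, with $\ell\ne5$ or $25\mid d$. Let $v\mid\ell$ be a place of $K'$, and let $l\ne\ell$. Then $W_\chi|_{G_{K'_v}}=W_1\oplus W_2$, where $W_i$ has a filtration with graded pieces $\psi_i(-1),\dots,\psi_i(-w)$. The monodromy operator on $W_i$ is a single Jordan block.*

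*Proof.* Let $\ell^r\,\|\,d$ and $\pi=\zeta_\ell-1$. Consider the closed discs
$$\Delta_i:\quad t=t_i(1+\ell\pi x)^{d/\ell},\qquad|x|\le1 .$$
Equivalently, $\operatorname{ord}_\ell(t-t_i)\ge r+1/(\ell-1)$. Since $t_1-t_2=5\sqrt5$, our hypothesis puts $\Delta_i$ inside the open disc $|t-t_i|<|t_1-t_2|$.

By (2.1), on this open disc $|1/j|<1$, and the only zero of $1/j$ is a simple one at $t_i$. So over $\Delta_i$ the curve $\mathcal C$ is a quadratic twist of a Tate curve. Its parameter is $\varpi x$ times a principal unit, for a constant $\varpi$ with $0<|\varpi|<1$.

The twist is constant on $\Delta_i$. For $\ell\ne5$ this follows from Hensel's lemma, since the reduction is multiplicative. For $\ell=5$ it holds because a unit on an open disc is a constant times a square. The fibre at $t_i$ is split, as in the previous proof, so the twist is trivial.

Hence $\mathcal F$ on the punctured disc is the extension of $\overline{\mathbb Q}_l(-1)$ by $\overline{\mathbb Q}_l$ with Kummer class $\varpi x$. Also $\mathcal L_\chi$ is $\psi_i$ times a nontrivial character sheaf of the cover $y^\ell=1+\ell\pi x$. On writing $y=1+\pi y_1$, this cover reduces to $y_1-y_1^\ell=x$. Let $\mathcal A$ be the resulting Artin–Schreier sheaf.

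Choose a model of $\mathbb P^1$ in which the $\Delta_i$ reduce to disjoint open affine lines $\mathbb A_i$ of the special fibre. Let $\Psi$ be the nearby cycles of our sheaf. They may be computed on the formal completion [Ber]. So $\Psi|_{\mathbb A_i}$ is filtered, with graded pieces
$$\psi_i\otimes\mathcal A\qquad\text{and}\qquad\psi_i(-a)\otimes\mathcal A_!\quad(1\le a\le w),$$
where $\mathcal A_!$ is $\mathcal A$ with its stalk at $x=0$ replaced by zero.

The sheaf $\mathcal A$ has no cohomology on the affine line, with or without supports. For $\mathcal A_!$, both kinds of cohomology equal the removed stalk, placed in degree 1. Consequently the composite
$$\bigoplus H^1_c(\mathbb A_i,\Psi)\to W_\chi\to\bigoplus H^1(\mathbb A_i,\Psi)$$
is an isomorphism of spaces of dimension $2w$. This gives the decomposition and the graded pieces.

The monodromy operator acts on $\Psi|_{\mathbb A_i}$ as $\operatorname{ord}_v(\varpi)$ times the nilpotent endomorphism coming from the Kummer extension. For $a\ge2$ it therefore maps the $a$-th graded piece isomorphically onto the preceding one. ∎

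The next argument is the purity argument of [TY, Lemma 1.7].

**Corollary 4.3.** *Under the same hypotheses and for large $l$, every subspace $W'\subset W_\chi$ stable under an open subgroup of $G_{K'}$ has dimension divisible by $w$.*

*Proof.* The character $\det W'$ is Hodge–Tate, so it comes from an algebraic Hecke character. By purity at the good primes, its weight is $(w+1)\dim W'$, and it has the same weight above $v$.

Let $r_a$ be the dimension of the part of $W'$ of Frobenius weight $2a$ above $v$. The monodromy operator gives $r_1\ge\dots\ge r_w$. Since the mean weight is $w+1$, all the $r_a$ are equal. ∎

**Lemma 4.4.** *For every prime $\ell$, the unit $\varepsilon$ is not an $\ell$-th power in $\mathbb Q^{\rm ab}$. For $\ell=2,3,5$ it is not an $\ell$-th power in $\mathbb Q_\ell^{\rm ab}$.*

*Proof.* Let $M$ be $\mathbb Q(\sqrt5)$ or $\mathbb Q_\ell(\sqrt5)$, respectively. If $\sqrt\varepsilon$ lay in an abelian extension, the norm $-1$ of $\varepsilon$ would be a square in $M$. This is false when $\ell=2$.

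For odd $\ell$ we have $\mu_\ell\not\subset M$, so it suffices to show that $\varepsilon$ is not an $\ell$-th power in $M$. Globally, $\varepsilon$ is a fundamental unit. Locally, we use
$$\varepsilon^8-1=3\sqrt5\,\varepsilon^4\quad(\ell=3),\qquad\varepsilon^4-1=\sqrt5\,\varepsilon^2\quad(\ell=5).$$
These have valuations $1$ and $1/2$. For an $\ell$-th power the valuations would be at least $2$ and $3/2$. ∎

## 5. Comparison with the representation attached to a newform

Let $h\in S_k(\Gamma_n)$ satisfy the ASD relation with $g$. Suppose that $h$ has a nonzero component $h_s\in S_k(s)$, and let $d>1$ be the denominator of $s$. Write $d=5^rd_0$ with $5\nmid d_0$.

**Lemma 5.1.** *For every $l$-adic realization, every faithful character $\chi$ of $\mu_d$ and every $\sigma\in G_K$, the actions of $\sigma$ on $\rho_g$ and on $W_\chi$ have a common eigenvalue.*

*Proof.* Fix a nonzero coefficient $a(m)$ of $h_s$. Let $p\equiv1\pmod d$ be large, and choose any place above $p$. Then $m$ and $a(m)$ are units, and $h_s$ itself satisfies (1.1).

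Suppose that $X^2-b_pX+\nu(p)p^{k-1}$ is coprime to the characteristic polynomial of $U$ on $H_k(s)$. Then (3.3) and Bézout's identity give $h_s\in\theta^{k-1}\mathcal B$. So the series
$$y(X)=\sum_{i\ge0}a(p^im)\,(X/p^{k-1})^i$$
has bounded coefficients, and its Gauss norm is at least 1. By (1.1), the product
$$y(X)\,\big(1-b_pp^{1-k}X+\nu(p)p^{1-k}X^2\big)$$
has integral coefficients. This contradicts the multiplicativity of the Gauss norm.

The two polynomials therefore share a root, of absolute value $p^{(k-1)/2}$. By (3.1), the eigenvalues of $U$ consist of those of Frobenius on $W_\chi$ and those contributed by the supersingular points and the cusps. Here $\chi$ depends only on $s$. The extra eigenvalues have absolute value $p^{w/2}$ or 1, so the shared root comes from $W_\chi$.

Having a common eigenvalue is a closed condition, so Chebotarev's theorem extends it to all $\sigma\in G_K$. Conjugation by $G_{\mathbb Q}$ extends it to all $\chi$. ∎

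**Lemma 5.2.** *We have $d\in\{2,3,5,10,15\}$, and $d_0$ is determined by $g$.*

*Proof.* Take $l=5$, and let bars denote semisimplified reductions. On $G_{\mathbb Q^{\rm ab}}$ we have $\det\rho_g=1$. So Proposition 4.1 and Lemma 5.1 give
$$\bar\rho_g|_{G_{\mathbb Q^{\rm ab}}}\cong\bar\psi_1^{\,c}\oplus\bar\psi_1^{-c}\qquad\text{for every }c\text{ prime to }d.\tag{5.1}$$
By Lemma 4.4, the character $\bar\psi_1$ has order $d_0$ on this group. Hence $g$ determines $d_0$. Moreover $(\mathbb Z/d_0)^\times=\{\pm1\}$, so $d_0\in\{1,2,3,4,6\}$.

Suppose that $d_0$ is 4 or 6. The two characters in (5.1) are then distinct. So
$$\bar\rho_g|_{G_{K'}}=\bar\psi_1\nu_+\oplus\bar\psi_1^{-1}\nu_-,$$
where $\nu_\pm$ are characters of $\operatorname{Gal}(\mathbb Q^{\rm ab}/K')$. Conjugation by $G_{\mathbb Q}$ fixes $\nu_\pm$ and permutes the two summands.

Complex conjugation inverts $\bar\psi_1$, so $\nu_+=\nu_-$. An element that fixes $\mu_{d_0}$ and negates $\sqrt5$ carries $\bar\psi_1$ to $\bar\psi_2$, so $\bar\psi_1\bar\psi_2=1$. Thus $-1$ is a $d_0$-th power in $K'$, which is false. Hence $d_0\le3$.

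Finally suppose that $25\mid d$, and take $l\ne5$. By Lemma 4.4 there is $\sigma\in G_{\mathbb Q_5^{\rm ab}}$ with $\psi_1(\sigma)$ of order 5. By Proposition 4.2 and Lemma 5.1, the eigenvalues of $\rho_g(\sigma)$ are $\psi_1(\sigma)^{\pm c}$ for every $c$ prime to $d$. This is impossible. ∎

**Lemma 5.3.** *If $d\ne5$, then $k=3$.*

*Proof.* Put $\ell=d_0\in\{2,3\}$, and let $l$ be large. By Lemma 4.4, Proposition 4.2 and Lemma 5.1, some element of $G_{\mathbb Q_\ell^{\rm ab}}$ does not act unipotently on $\rho_g$. So $\rho_g|_{G_{\mathbb Q_\ell}}$ is irreducible, and a power of each Frobenius lift acts on it as a scalar. Its Frobenius eigenvalues therefore have weight $k-1$. Those on $W_\chi$ have even weights, by Proposition 4.2. Hence $k$ and $w$ are odd.

Let $\mathbf G$ be the identity component of the Zariski closure of the Galois image on $\rho_g\oplus W_\chi^{\rm ss}$. It is reductive. Choose a finite extension $K''/K'$ whose Galois group has dense image in $\mathbf G$. A maximal torus of $\mathbf G$ is an irreducible variety, so by Lemma 5.1 the two representations share a weight. Choose irreducible $\mathbf G$-submodules $R\subset\rho_g$ and $W'\subset W_\chi^{\rm ss}$ containing this weight. By Corollary 4.3, $\dim W'$ is $w$ or $2w$.

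We claim that $W'=R\otimes Z$, where $Z$ is irreducible of dimension $w$, has trivial determinant, and has all Hodge–Tate weights zero. Note first that an irreducible module containing the zero weight has trivial determinant, because the connected centre acts trivially on it.

Suppose that $\dim R=2$. Then $W'=\operatorname{Sym}^m\rho_g\otimes Z$, where the factor $\mathfrak{sl}_2$ that acts on $\rho_g$ acts trivially on $Z$. The shared weight forces $m$ to be odd. Since $W'$ has only the Hodge–Tate weights $0$ and $k-1$, we get $m=1$, and the Hodge–Tate weights of $Z$ vanish. The shared weight now gives a zero weight in $Z$. As $w$ is odd, $W'=W_\chi^{\rm ss}$.

Suppose that $\dim R=1$. Then $Z=W'\otimes R^{-1}$ contains the zero weight. At each embedding its Hodge–Tate weights lie in $\{0,k-1\}$ or in $\{0,1-k\}$, and their sum is zero. So they vanish, which forces $\dim W'=w$. The complement of $W'$ is then the other character of $\rho_g$ tensored with a representation whose Hodge–Tate weights vanish. This proves the claim.

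By Sen's theorem [Se], a Hodge–Tate representation with all weights zero is potentially unramified above $l$. So in both cases every slope of crystalline Frobenius on $W_\chi$ is one of the two slopes on $\rho_g$.

This holds for every large $l$ and every embedding of the coefficients in $\overline{\mathbb Q}_l$. We conclude the following for almost every prime $\mathfrak p\mid p$ of $K'$ of degree one. At each place of $\overline{\mathbb Q}$ above $p$, every eigenvalue of $\operatorname{Frob}_{\mathfrak p}$ on $W_\chi$ has the same valuation as one of the eigenvalues $\beta_1,\beta_2$ on $\rho_g$.

Now fix $l$, and take a Frobenius element at a prime of $K''$ of degree one above such a $\mathfrak p$. Let $\beta_1$ be an eigenvalue on $R$, and let $z_1,\dots,z_w$ be the eigenvalues on $Z$. Each $\beta_1z_i$ is an eigenvalue on $W_\chi$. So $z_i$ is algebraic and has absolute value 1 at all places not above $p$.

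At a place above $p$, the valuations of the $z_i$ lie in $\{0,\operatorname{ord}(\beta_2/\beta_1)\}$ and have sum zero. So they vanish too. Thus the $z_i$ are roots of unity. Their orders are bounded, since they have bounded degree over $\mathbb Q_l$.

By Chebotarev's theorem and connectedness, $\mathbf G$ acts unipotently on $Z$. Since $Z$ is irreducible, $w=1$. ∎

**Proof of Theorem 1.4.** By hypothesis $h$ has a component with denominator $d\ne1,5$. By Lemmas 5.2 and 5.3, $k=3$ and $d\in\{2,3,10,15\}$.

Suppose that $d=10$ or $15$, and take $p=11$ or $31$ respectively. Fix a prime of $K'$ above $p$, and let $X^2-a_\chi X+\delta_\chi$ be its Frobenius polynomial on $W_\chi$. By (3.1) and weights, this is the characteristic polynomial of $U$ on some $D_s$. So $\delta_\chi/p^2$ is a root of unity, by Proposition 3.1(2). Proposition 4.1 shows that it is congruent to $(-1)^{(p-1)/d}$ modulo 5, and hence equal to it.

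Thus $\delta_\chi$ does not depend on $\chi$, and Lemma 5.1 allows at most two values for $a_\chi$. On the other hand, Proposition 3.1(3) shows that the $a_\chi$ reduce to the numbers $A(j(p-1)/d)$ with $j$ prime to $d$. These take at least three values:
$$A(1),A(3),A(7)\equiv3,4,7\pmod{11},\qquad A(2),A(4),A(8)\equiv19,11,30\pmod{31}.$$
Hence $d$ is 2 or 3. All components of $h$ have the same $d_0$, so $h\in S_3(\Gamma_d)$.

Suppose that $h=c_+f_++c_-f_-$. Comparing (1.1) for $h$ with Theorem 1.1 shows that $b_p(g)\equiv b_p(g_\pm)\pmod{p^2}$ for large $p$ whenever $c_\pm\ne0$. Deligne's bound turns this congruence into an equality, so $g=g_\pm$. In particular only one of $c_\pm$ is nonzero. For $d=2$ the same argument gives $g=\eta(4\tau)^6$. ∎

## 6. The congruence relations at a fixed prime

Write $O=\{s_i\}$, with $s_{i+1}=s_i'$ for $i\in\mathbb Z$. Put $\kappa_i=\kappa(s_i)$ and $D=\bigoplus_{s\in O}D_s$. The $\kappa_i$ are the digits of the orbit, read backwards. The slopes of $U$ on $D$ lie in $[0,2]$. Let $N$ be the part of slope 2.

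**Lemma 6.1.** *The kernel of $D\to\mathcal B/\theta^2\mathcal B$ is $N$.*

*Proof.* Let $\mathbf x$ be a vector of forms representing a basis of $N$. Then $\phi\mathbf x=C\mathbf x+\theta^2\mathbf y$, where the powers of $C^{-1}$ are bounded. We have $\phi\theta^2=\theta^2V$, and $\phi^i\mathbf x\to0$ in $\mathcal B$. Iterating gives
$$\mathbf x=-\theta^2\sum_{i\ge0}C^{-i-1}V^i\mathbf y .$$
The exponent 0 does not occur, so each coefficient of the sum is a finite sum. These coefficients are bounded. Hence $N$ lies in the kernel.

Conversely, let $f=\theta^2y$, with $y\in\mathcal B$, represent an eigenvector of $U$ whose eigenvalue $\gamma$ has valuation less than 2. Since $U\theta^2=p^2\theta^2U$, the series $(p^2U-\gamma)y$ lies in $\bigoplus M_{-1}(s)$. The operator $p^2U-\gamma$ is injective on $\mathcal B$, because $U$ does not increase the supremum norm. By nuclearity it is bijective on $\bigoplus M_{-1}(s)$. So $y$ lies in that space, and the class of $f$ is zero. ∎

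**Proof of Theorem 1.2(1).** Suppose that no digit is critical. If a form $f$ represents a class in the part of $D$ of positive slope, then $U^if\to0$ in $\mathcal B$. By (3.2) this fails for $f_s$, so $f_s$ has a nonzero component of slope 0. By (2.4) the same is true of $f_{1-s}$. Duality now shows that the slopes on each $D_s$ are 0 and 2.

It follows that $S(O)$ maps isomorphically onto $D/N$. There $U$ is a weighted cyclic shift, so it is diagonalizable. An eigenvector with eigenvalue $\gamma$ satisfies (3.3) with $\alpha=\gamma+p^2/\gamma$ and $\zeta=1$. Proposition 3.1(1) gives the required properties of $\alpha$.

If $O=\{s\}$, apply the Cayley–Hamilton theorem on $D_s$ and use Proposition 3.1(2).

If $O=\{s,1-s\}$ has two elements, multiply $J$ by a root of unity so that $T=JU$ satisfies $T^2=U^2$ on $D_s$. The two planes $\{Tx\pm Ux:x\in D_s\}$ are then stable under $U$, which acts on them as $\pm T$ acts on $D_s$. They contain the forms $Jf_{1-s}\pm f_{1-s}$. Since $Jf_{1-s}$ is a nonzero multiple of $f_s$, suitable multiples of these two forms are an ASD basis. ∎

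For the rest of this section we assume that some digit is critical. Then $p\ne2,5$, and Proposition 3.1(3) applies. It shows that the image of $U:\Lambda_{s_i}\to\Lambda_{s_{i+1}}$ modulo $p$ is spanned by $f_{s_{i+1}}$. The critical digit therefore makes $U$ nilpotent modulo $p$.

The two slopes on each $D_s$ are thus positive, and their sum is 2. So $N=0$. Consequently, if $h=\sum c_if_{s_i}\ne0$ satisfies (1.1), then
$$c_iUf_{s_i}=\alpha c_{i+1}f_{s_{i+1}}-\zeta p^2c_{i+2}Vf_{s_{i+2}}\quad\text{in }D_{s_{i+1}},\qquad\text{for all }i.\tag{6.1}$$

**Proof of Theorem 1.2(2).** The polynomial $X^2-\alpha X+\zeta p^2$ has a root that is an eigenvalue of $U$. This root has valuation strictly between 0 and 2, so $\operatorname{ord}_p\alpha>0$.

Choose $i$ with $\operatorname{ord}_pc_i$ minimal. By (6.1), $Uf_{s_i}\in p\Lambda_{s_{i+1}}$. So $\kappa_i$ is critical.

Modulo $p$, the operator $U$ kills $f_{s_i}$ but not $Vf_{s_{i+1}}$. These two vectors are therefore a basis of $\Lambda_{s_i}$, and $Uf_{s_i}\wedge f_{s_{i+1}}$ has valuation exactly 2. Taking the wedge product of (6.1) with $f_{s_{i+1}}$ gives $\operatorname{ord}_pc_i\ge\operatorname{ord}_pc_{i+2}$.

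Hence $\operatorname{ord}_pc_{i+2}$ is minimal as well. By induction and periodicity, all digits in the positions of one parity are critical. This contradicts the hypothesis. ∎

To prove (3) we let $s$ vary in $\mathbb Z_p$. Let $\mathcal R_0\subset\mathcal R$ consist of the functions that extend over the residue disc at $t=\infty$ and vanish to order at least 2 at its centre.

**Lemma 6.2.**

1. *There is a $2\times2$ matrix $\Phi(s)$, locally analytic on $\mathbb Z_p$, such that*
$$(Uf_s,\,Uf_{s-1})\equiv(f_{s'},\,f_{s'-1})\,\Phi(s)\pmod{\theta^2(t^{s'}\mathcal R_0/E)}.$$
2. *For $s=j/n$, the forms $f_s,f_{s-1}$ are independent in $H_3(s)$. The forms $f_0,f_{-1}$ are independent modulo $\theta^2(\mathcal R_0/E)$.*

*Proof.* (1) For $e=0,1$ write $Uf_{s-e}=f_{s'}G$. In terms of the trace $F_*$ on differentials,
$$G\,\frac{dt}t=F_*\Big(\frac{E}{F^*E}\;t^{-\kappa-e}\Big(\frac{t^p}{F^*t}\Big)^{s'}\frac{dt}t\Big).$$
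The lift $F$ extends over the four cuspidal residue discs and is totally ramified at $t=0,\infty$. On these discs $t^p/F^*t$ is a principal unit, and $E/F^*E$ is analytic except for a pole of order $p-1$ at $\infty$. So $G$ is analytic on all four discs, except for at most a simple pole at $t=0$.

On a supersingular residue disc, $L$ is nonsingular and has a basis of analytic solutions, as it is a Picard–Fuchs operator with good reduction there. A branch of $t^s$ is also analytic on the disc. By variation of constants and (2.3), $f_{s-e}$ lies in the image of $\theta^2$ on each supersingular disc. Since $U\theta^2=p^2\theta^2U$, the equation
$$L(t^{s'}y)=t^{s'}G$$
has a solution $y$ on a boundary annulus of each such disc.

Let $y_0$ be $t^{-1}$ times the sum of the principal parts of $ty$ on these annuli. Then $y_0\in\mathcal R_0$. The function $G-t^{-s'}L(t^{s'}y_0)$ extends over all the supersingular discs, is regular at $\infty$, and has at most a simple pole at 0. So it is a linear combination of $1$ and $t^{-1}$. Its two coefficients form a column of $\Phi(s)$.

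The construction can be carried out on fixed affinoids and closed annuli. On these, $(t^p/F^*t)^{s'}$ and the branches of $t^{\pm s}$ and $t^{\pm s'}$ are locally analytic in $s$. The remaining operations are continuous and linear. Hence $\Phi$ is locally analytic.

(2) Suppose that $L(t^sy)=t^s(a+b/t)$ with $y\in\mathcal R$, and with $y\in\mathcal R_0$ if $s=0$. Then $y$ extends over the supersingular discs, because all local solutions do.

At each cusp, $\theta^2$ acts termwise on expansions in the Tate parameter. Comparing exponents shows that $y$ is regular at $t_1$ and $t_2$, has at most a simple pole at 0, and vanishes to order at least 2 at $\infty$. So $y$ is a rational function with more zeros than poles. Hence $y=0$, and $a=b=0$. ∎

**Proof of Theorem 1.2(3).** For $s\in\mathbb Z_p$ put $s_0=s$ and $s_{i+1}=s_i'$. For $0\le i\le4$, let $x_i(s)$ be the coordinate vector of $U^{4-i}f_{s_i}$ with respect to $f_{s_4},f_{s_4-1}$, computed by multiplying the matrices $\Phi$. Write $[ij]=\det(x_i,x_j)$, and put
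$$\Omega(s)=[02]\,\big([02][12][34]-[01][23][24]\big).$$
This function is locally analytic on $\mathbb Z_p$.

Every orbit on which (6.1) has a nonzero solution contains a zero of $\Omega$. Indeed, by Lemma 6.2(2) the vectors $z_i=c_ix_i$ satisfy
$$z_i=\alpha z_{i+1}-\zeta p^2z_{i+2}.$$
If some $c_i$ vanishes, number the orbit so that $c_0\ne0=c_1$. Then $[02]=0$.

Otherwise, put $\omega_i=\det(z_i,z_{i+1})$. The recursion gives $\omega_i=\zeta p^2\omega_{i+1}$ and $\det(z_i,z_{i+2})=\alpha\omega_{i+1}$. The second factor of $\Omega$ is therefore a multiple of $\alpha\omega_3(\omega_1^2-\omega_0\omega_2)$, which is zero.

It remains to show that $\Omega$ has finitely many zeros. Since $\mathbb Z_p$ is compact and the large negative integers are dense in it, it suffices to prove that $\Omega(-m)\ne0$ for all large $m$.

For $s=-m$ we have $s_i=-m_i$, where $m_i=\lfloor m/p^i\rfloor$. We work modulo the $U$-stable space $\theta^2(\mathcal R_0/E)$. Put
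$$f^*=f_{-1}-3f_0=\theta^2\big(1/(tE)\big).$$
By (2.3), $f_{-m}\equiv A(m)f_0+B(m)f^*$, where $B$ is the solution of (2.2) for $m\ge1$ with $B(0)=0$ and $B(1)=1$.

The operator $U$ preserves constant terms at $t=0$ and at $t=\infty$, where $\mathcal C$ is a split Tate curve. Hence $Uf^*\equiv p^2f^*$, and $U$ fixes $f=f_0+\beta f^*$ for some constant $\beta$. With $r=B/A$ we obtain
$$U^{4-i}f_{-m_i}\equiv A(m_i)\,(f+\xi_if^*),\qquad\xi_i=p^{8-2i}\,(r(m_i)-\beta).$$
The recurrence gives
$$r(m+1)-r(m)=\frac{(-1)^m}{(m+1)^2A(m)A(m+1)}.\tag{6.2}$$
In particular $f_{s_4},f_{s_4-1}$ are a basis of the span of $f$ and $f^*$. So $\Omega(-m)$ is a nonzero multiple of $(\xi_2-\xi_0)\,Q(\xi)$, where
$$Q=(\xi_2-\xi_0)(\xi_2-\xi_1)(\xi_4-\xi_3)-(\xi_1-\xi_0)(\xi_3-\xi_2)(\xi_4-\xi_2).$$

By Apéry's theorem, $r(m)$ tends to $\pi^2/30$ in $\mathbb R$ [Beu]. By (6.2), the error $\delta(m)=r(m)-\pi^2/30$ is nonzero and satisfies $|\delta(m+1)|\le|\delta(m)|/2$. Since $\pi$ is transcendental, we may embed $\mathbb Q(\beta)$ in $\mathbb C$ so that $\lambda=\pi^2/30-\beta\ne0$.

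Then $\xi_i\to\lambda p^{8-2i}$ as $m\to\infty$. At this limit point,
$$Q=0,\qquad\partial Q/\partial\xi_4=\lambda^2p^{10}(1-p^2)^2\ne0.$$
For $i<4$ we have $\delta(m_i)=o(\delta(m_4))$. Hence $Q(\xi)$ is asymptotic to a nonzero constant times $\delta(m_4)$. Also $\xi_2-\xi_0$ has a nonzero limit. Thus $\Omega(-m)\ne0$ for large $m$. ∎

## 7. The congruence relations on the whole space $S_3(\Gamma_n)$

**Proof of Corollary 1.3(1).** By (2.4), $p$ divides an Apéry number exactly when some digit $\kappa$ is critical. If there is no such digit, Theorem 1.2(1) applies to every orbit. If there is one and $n>p^3$, then some $j/n$ begins with the digits $0,0,\kappa$, and Theorem 1.2(2) applies. For $p\equiv3\pmod4$, the digit $(p-1)/2$ is critical by (2.4). ∎

**Proof of Corollary 1.3(2).** For $n=2,3,4,6$, every orbit lies in a set $\{s,1-s\}$. For $n=5$ there is a basis of Hecke eigenforms.

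Now let $n\ge7$ with $n\ne8,10,12,24$. Let $p$ be the least prime congruent to 3 modulo 4 that does not divide $n$. In each case we exhibit a fraction $j/n$ to which Theorem 1.2(2) applies.

*Case $p=3$.* The only critical digit is 1. Part (1) covers $n>27$. For $14\le n\le26$, the fraction $1/n$ begins with $0,0,1$. For the remaining $n$ use
$$1/7=0.\overline{010212},\qquad1/11=0.\overline{00211},\qquad2/13=0.\overline{011}.$$

*Case $p=7$ or $11$.* The only critical digit is $(p-1)/2$. Put $n'=\operatorname{lcm}(2,n)$, and write $\|x\|$ for the distance from $x$ to $\mathbb Z$. For odd $m$, the fraction $\frac12-\frac m{n'}$ lies in $\frac1n\mathbb Z$. Its $(i+1)$-st digit is critical exactly when $\|p^im/n'\|<1/(2p)$.

It suffices to find an odd $m$ such that $x=p^2m/n'$ satisfies
$$\tfrac12<x<\tfrac p2,\qquad\|x\|>\tfrac1{2p}.$$
For then the first digit is critical and the next two are not. Equality $\|x\|=1/(2p)$ cannot occur, since $p\nmid n'$.

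Suppose that $n'>2p^2$, and put $x_0=p^2/n'<1/2$. If $x_0<3/14$, take the first odd multiple of $x_0$ exceeding $1/2$. Otherwise $m=3$ or $m=5$ works: if both failed, we would have $x_0=\|2\cdot3x_0-5x_0\|<3/14$.

Suppose that $2p<n'<2p^2$, and let $e=n'\|p^2/n'\|$, an odd integer. If $e>n'/(2p)$, take $m=1$. If $1<e<n'/(2p)$, then $e<p$, and the largest power of $e$ below $n'/(2p)$ serves as $m$.

This leaves only $n'<2p$ and $p^2\equiv\pm1\pmod{n'}$. For $p=11$ we have $42\mid n'$, so neither occurs. For $p=7$ we have $3\mid n$, and only $n=48$ remains. For $n=48$ we use the prime 19. In base 19 the fraction $7/48$ begins with $2,14,12$, and the corresponding Apéry numbers are congruent to $0,16,3$.

*Case $p=19$.* Here $7\mid n$. The fraction $1/7$ begins with $2,13,10$, and the corresponding Apéry numbers are congruent to $0,14,18$.

*Case $p=23$.* Here $57\mid n$. The fraction $28/57$ begins with $11,6,19$, and the corresponding Apéry numbers are congruent to $0,10,14$.

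*Case $p\ge31$.* We have $3\cdot7\cdot11\cdot19\cdot23>31^3$. For $x\ge7$ there is a prime congruent to 3 modulo 4 between $x$ and $2x$ [Br]. Induction on $p$ therefore gives $n>p^3$, and part (1) applies. ∎
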